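# Domain-independent bounds on large-scale energy spectra in surface quasi-geostrophic turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surface quasi-geostrophic (SQG) flow with Ekman damping,
$$\partial_t(-\Delta)^{1/2}\psi+J(\psi,(-\Delta)^{1/2}\psi)=\mu\Delta\psi+f,$$
is considered in a periodic square of side $L$, with forcing confined to wavenumbers $k\ge s$. Tran & Bowman bounded the large-scale energy spectrum by $k$ times a coefficient proportional to $L^2$. Here the domain size is eliminated in favour of the peak velocity $U$. At every Reynolds number $Re=2+U/\mu$, the spectrum is at most $C\mu^2k/k_*^2$, where $k_*=s\,Re^{-C\,Re}$ and $C$ is an absolute constant. The peak velocity is itself bounded independently of $L$ for weak forcing, and for arbitrarily strong forcing applied in well-separated episodes. Exact solutions show that the power of $k$ is optimal, and that control of the mean-square forcing alone gives nothing better than $k^{-1}$.

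## 1. Introduction

When a rapidly rotating stratified fluid has uniform potential vorticity, its motion is determined by the temperature on its lower boundary. The resulting two-dimensional model is the SQG equation (Blumen 1978; Held *et al.* 1995). Write $\Lambda=(-\Delta)^{1/2}$ and $J(\psi,\theta)=\partial_x\psi\,\partial_y\theta-\partial_y\psi\,\partial_x\theta$. With Ekman pumping and forcing, the temperature $\theta=\Lambda\psi$ obeys
$$\partial_t\theta+J(\psi,\theta)=-\mu\Lambda\theta+f, \tag{1.1}$$
and the velocity is $\boldsymbol u=(-\partial_y\psi,\partial_x\psi)$. All fields are taken to be smooth, of zero mean and periodic with period $L$ in both directions. The forcing contains only wavenumbers $k\ge s$ and is otherwise arbitrary.

Let $\langle\cdot\rangle$ be the spatial mean, and put $\Psi_\alpha=\langle|\Lambda^{\alpha/2}\psi|^2\rangle/2=\int\Psi_\alpha(k)\,dk$ and $F_\alpha=\langle|\Lambda^{\alpha/2}f|^2\rangle/2$. Advection conserves $\Psi_1$, which is expected to move to large scales, and the kinetic energy $\Psi_2$. The shell-averaged energy spectrum is
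$$\overline\Psi_2(k)=\frac1k\int_{k/2}^{3k/2}\Psi_2(\kappa)\,d\kappa .$$

Constantin (2002) bounded the large-scale spectrum by a multiple of $k^{-2}$. Building on Tran (2004), Tran & Bowman (2005) obtained the time-mean bounds
$$\langle\overline\Psi_2(k)\rangle_t\le\mu^{-2}\langle F_{-2}\rangle_t\,k^{-1}, \tag{1.2}$$
$$\langle\overline\Psi_2(k)\rangle_t\le C\mu^{-2}L^2k\,\langle\Psi_2^2\rangle_t\qquad(3k/2<s). \tag{1.3}$$
The second is lost as $L\to\infty$. They identified the obstacle as the lack of an estimate of the nonlinear transfer in terms of intensive quantities. Tran (2006) showed that the inverse flux diminishes at low wavenumbers, assuming a power-law spectrum together with either a heuristic estimate or a restriction on $kL$. For a stochastic model with other dissipation operators, Liu, Lu & Wang (2026) excluded an inverse flux by assuming that the low-wavenumber components decay like a positive power of $k$. In the present work such decay is derived from the equation.

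Two settings are treated together.

(i) The initial data are arbitrary. Then $[X]_t=\limsup_{t\to\infty}X(t)$, and $\langle X\rangle_t$ is the upper limit of the means over $[0,T]$ as $T\to\infty$.

(ii) The flow starts from rest. Then $[X]_t$ and $\langle X\rangle_t$ are the maximum and the mean over any interval $[0,T]$.

Let $\theta_j$ be the component of $\theta$ in the octave $k\approx2^js$, defined in §2.1, and set
$$U=\Big[\sup_j\|\theta_j\|_\infty\Big]_t,\qquad Re=2+U/\mu .$$
The quantity $U$, assumed finite, is intensive. It is at most an absolute multiple of the peak speed $[\|\boldsymbol u\|_\infty]_t$, and also of $[\|\theta\|_\infty]_t$. The main result, proved in §3, is that for every $L$, $k$ and $Re$,
$$\big[\overline\Psi_2(k)\big]_t\le C\,\frac{\mu^2k}{k_*^2},\qquad k_*=s\,Re^{-C\,Re}. \tag{1.4}$$
Here and below, $C$ and $c$ are positive absolute constants. A simpler argument in §2 improves (1.2) to
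$$\langle\overline\Psi_2(k)\rangle_t\le C\mu^{-2}\langle F_{-2}\rangle_t\,k^{-1}(k/s)^{c/Re}\qquad(k\le s). \tag{1.5}$$
In §3.3, $U$ is bounded in terms of the forcing alone for a class of flows that includes arbitrarily large Reynolds numbers. In §4 it is shown that the exponent in (1.4) is sharp and that $U$ cannot be replaced by the mean-square forcing.

Several ingredients are known. The cancellation in nonlocal triads underlies the theory of weak SQG solutions (Resnick 1995; Isett & Vicol 2015; Buckmaster, Shkoller & Vicol 2019). Spatially weighted budgets are standard for non-decaying flows (Lazar 2013; Gallay 2014). An exponent proportional to $\mu/\|\theta\|_\infty$ occurs in the small-scale estimates of Constantin, Tarfulea & Vicol (2015). The induction from large to smaller scales is in the spirit of Avellaneda & Lin (1987).

## 2. Intensive bounds on the nonlinear transfer

This section estimates the transfer without reference to $L$ and derives (1.5). Units with $\mu=s=1$ are used unless these parameters are displayed.

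### 2.1. Octave decomposition

Fix a smooth non-increasing function $\chi$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put
$$\phi_j(k)=\chi(2^{-j-1}k)-\chi(2^{-j}k),\qquad\theta_j=\phi_j(\Lambda)\theta,\qquad a_j=\|\theta_j\|_\infty,\qquad A_j=[a_j]_t .$$
Then $\theta=\sum_j\theta_j$, and $\theta_j$ contains only wavenumbers in $(2^{j-1},2^{j+1})$. Octaves below the gravest wavenumber $2\pi/L$ vanish, and $\phi_j(\Lambda)f=0$ for $j\le-1$. Periodic fields are regarded as functions on $\mathbb R^2$.

A function $\sigma$ of wavevectors $\xi_i$ is said to be $\mathcal O(B)$ on the scales $r_i$ if $|\partial^\alpha\sigma|\le C_\alpha B\prod r_i^{-|\alpha_i|}$ for every multi-index $\alpha$. If $\sigma$ is also supported in $|\xi_i|\le Cr_i$, integration by parts gives
$$\sigma=\int\mathcal K(y)\,e^{i\sum\xi_i\cdot y_i}\,dy,\qquad|\mathcal K|\le C_pB\prod r_i^2(1+r_i|y_i|)^{-p}\quad\text{for all }p. \tag{2.1}$$
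A symbol acting on $\theta_j$ is estimated on the wider annulus $2^{j-2}\le k\le2^{j+2}$, where it is cut off smoothly before (2.1) is used.

The nonlinear term is
$$N=-J(\psi,\theta)=\sum_{p,q}\Gamma(p,q)\,\hat\theta(p)\hat\theta(q)\,e^{i(p+q)\cdot x},\qquad\Gamma=\frac{p\times q}2\Big(\frac1{|p|}-\frac1{|q|}\Big).$$
Octaves $l\le m$ contribute to $\phi_j(\Lambda)N$ only if $m\ge j-3$. If $m\le j+4$, then $\phi_j(|p+q|)\Gamma=\mathcal O(2^j)$ on the scales $(2^l,2^m)$. If $m\ge j+5$, then $l\ge m-2$, and in the variables $\eta=p+q$ and $q$,
$$\Gamma=\frac{\eta\times q}2\Big(\frac1{|\eta-q|}-\frac1{|q|}\Big)=\mathcal O(2^{2j-m}) \tag{2.2}$$
on the scales $(2^j,2^m)$. In either case (2.1) bounds the contribution by $C2^{2j-m}a_la_m$.

It also follows from (2.1) that $e^{-t\Lambda}$ acts on octave $j$ with norm at most $Ce^{-c2^jt}$ in $L^\infty$. Duhamel's formula therefore gives
$$A_j\le C\sum_{m\ge j-3}2^{j-m}A_m\sum_{l\le m}A_l\qquad(j\le-1). \tag{2.3}$$
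In setting (i), the upper limit may be taken term by term because $\sup_ma_m\le Re$ at large times.

### 2.2. Weighted transfer

For a smooth weight $g(k)$, the nonlinear rate of change of $\int g\Psi_1(k)\,dk$ is
$$\langle N\,g(\Lambda)\psi\rangle=\sum_{\xi_1+\xi_2+\xi_3=0}\sigma_0\,\hat\theta(\xi_1)\hat\theta(\xi_2)\hat\theta(\xi_3).$$
Let $k_i=|\xi_i|$ and $g_i=g(k_i)$. Averaging $g_1k_1^{-1}\Gamma(\xi_2,\xi_3)$ over cyclic permutations gives the symmetric coefficient
$$\sigma_0=\frac{\xi_1\times\xi_2}{6k_1k_2k_3}\Big[(g_1-g_3)(k_3-k_2)+(g_2-g_3)(k_1-k_3)\Big]. \tag{2.4}$$

Order the octaves of $\xi_1,\xi_2,\xi_3$ as $l\le m\le m'$, so that $m'\le m+3$. Use $\xi_1,\xi_2$ as variables, on the scales $(2^l,2^m)$. Suppose that $g=\mathcal O(G_j)$ on octave $j$, where neighbouring $G_j$ are comparable.

The prefactor in (2.4) is $\mathcal O(2^{-m})$. Moreover $k_3-k_2=\mathcal O(2^l)$ and $g_2-g_3=\mathcal O(2^{l-m}G_m)$. These two estimates follow by integrating along the segment from $\xi_2$ to $\xi_2+\xi_1$ when $l\le m-5$, and are immediate otherwise. Hence
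$$\sigma_0=\mathcal O\big(2^{l-m}(G_l+G_m)\big). \tag{2.5}$$

Now suppose that $|(k\partial_k)^r\log g|\le C_r\delta$ for all $r\ge1$ over the range spanned by the triad, with $\delta$ small. Then $g-g(2^m)$ is $\mathcal O\big(\delta(1+m-l)2^{(m-l)/2}g(2^m)\big)$ on octave $l$, and $\mathcal O(\delta g(2^m))$ near octave $m$. Since (2.4) is unchanged when a constant is subtracted from $g$, (2.5) improves to
$$\sigma_0=\mathcal O\big(\delta\,2^{(l-m)/4}g(2^m)\big). \tag{2.6}$$

By (2.1), a coefficient that is $\mathcal O(B)$ contributes at most $CBa_l\langle\theta_m^2\rangle^{1/2}\langle\theta_{m'}^2\rangle^{1/2}$. Take $g=(1+\chi(k)/k)^\delta$, for which (2.6) holds in every triad. Summing over octaves gives
$$|\langle N\,g(\Lambda)\psi\rangle|\le C\delta\,\sup_la_l\int g\Psi_2(k)\,dk .$$
Since $g=1$ on the support of the forcing, the injection is $\langle f\psi\rangle\le\Psi_2+F_{-2}$. Also $g\ge1$ everywhere. With $\delta=c/Re$ it follows that
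$$\frac d{dt}\int g\Psi_1(k)\,dk+\frac12\int g\Psi_2(k)\,dk\le F_{-2},$$
after a transient in setting (i). Averaging in time and using $g\ge ck^{-\delta}$ yields (1.5).

## 3. Large-scale energy spectrum

The bound (1.4) requires pointwise control of the octaves. Passing from a domain mean to a pointwise value costs a factor $kL$, which is the origin of $L^2$ in (1.3). In this section the mean is taken instead over a region whose size is independent of $L$. This is possible once the scales larger than that region are known to be weak, so the argument proceeds by induction from the domain scale.

Let $\epsilon\in(0,1/4)$ be an absolute constant, to be chosen last. Until it is fixed, the constants $C$ do not depend on it. Let $W$ be the least integer with $2^W\ge(Re/\epsilon)^3$, and put
$$\delta=\epsilon/Re,\qquad n_*=-\lceil22W/\delta\rceil .$$
The induction hypothesis is
$$A_j\le\epsilon\,2^{j-n}\quad\text{for all }j\le n. \tag{$H_n$}$$
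It holds trivially when $2^{n+1}\le2\pi/L$.

### 3.1. Locally averaged budget

It will be shown that if $n\le n_*$ and $(H_n)$ holds, then
$$A_m\le\epsilon\qquad(n<m\le n+W). \tag{3.1}$$
By hypothesis there is a time $t_0$, equal to zero in setting (ii), after which
$$a_l\le2\epsilon\,2^{l-n}\quad(l\le n),\qquad a_l\le Re\quad(\text{all }l). \tag{3.2}$$

*The weights.* Put $\lambda=2^{n-5W}$ and define
$$b(k)=\chi(k)\,\big(1-\chi(k/\lambda)\big)\,\big(k+2^n\chi(2^{2-n}k)\big)^{-(1+\delta)/2},\qquad v=b(\Lambda)\theta .$$
Then $b(\Lambda)f=0$, and $b$ vanishes for $k\le\lambda/2$. The weight $g=kb^2$ equals $k^{-\delta}$ on $[2^{n-2},1/2]$. On octave $j$,
$$b=\mathcal O\big((2^{-j}G_j)^{1/2}\big),\qquad g=\mathcal O(G_j),\qquad G_j=2^j(2^j+2^n)^{-1-\delta}.$$
Since $\delta\le1/2$,
$$G_l\le\min(2^{m-l},\,1+2^{m-n})^{1/2}\,G_m\qquad(l\le m). \tag{3.3}$$

Let $R=C_0/\lambda$, where $C_0\ge10^3$ is an absolute constant fixed below. The Poisson kernel $P_R=(R/2\pi)(R^2+|x|^2)^{-3/2}$ satisfies $|\Lambda P_R|=|\partial_RP_R|\le2P_R/R$. Fix a non-negative Schwartz function $\omega$ of unit integral with spectrum in the unit disc. Let $w$ be the convolution of $P_R$ with $R^{-2}\omega(\cdot/R)$, translated to an arbitrary centre $x_0$. Then $w$ has unit integral and spectrum in $k\le1/R$, and
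$$|\Lambda w|\le2w/R,\qquad w(x)\asymp R^{-2}(1+|x-x_0|/R)^{-3}. \tag{3.4}$$

Define, with integrals over $\mathbb R^2$,
$$Q=\int wv^2\,dx,\qquad e_m=\int w\theta_m^2\,dx,\qquad D=\frac1{2\pi}\iint w(x)\frac{|v(x+y)-v(x)|^2}{|y|^3}\,dy\,dx .$$
The integral representation of $\Lambda$ gives $2\int wv\Lambda v=D+\int v^2\Lambda w$ (Córdoba & Córdoba 2004). Hence
$$\frac{dQ}{dt}+D\le\frac2RQ+2\mathcal N,\qquad\mathcal N=\int wv\,b(\Lambda)N\,dx. \tag{3.5}$$

*The dissipation.* For $n-5W<m\le-2$, the field $\theta_m$ is the convolution of $v$ with a mean-zero kernel of symbol $\phi_m/b=\mathcal O((2^m/G_m)^{1/2})$. By (2.1) and the Cauchy–Schwarz inequality,
$$G_m\theta_m(x)^2\le C\int2^{3m}(1+2^m|y|)^{-4}\,|v(x+y)-v(x)|^2\,dy. \tag{3.6}$$
The kernels in (3.6) sum over $m$ to at most $C|y|^{-3}$. Likewise, the identity $v=v-\chi(2\Lambda/\lambda)v$ gives
$$v(x)^2\le C\lambda^{-1}\int|y|^{-3}|v(x+y)-v(x)|^2\,dy .$$
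Therefore
$$\sum_{n-5W<m\le-2}G_me_m\le CD,\qquad\lambda Q\le CD. \tag{3.7}$$
These constants do not depend on $R$, so $C_0$ can be fixed to make $2Q/R\le D/4$.

*The transfer.* Put $\zeta=\xi_1+\xi_2+\xi_3$. Then
$$\mathcal N=\sum_{\xi_1,\xi_2,\xi_3}\Big(\int we^{i\zeta\cdot x}dx\Big)\sigma\,\hat\theta(\xi_1)\hat\theta(\xi_2)\hat\theta(\xi_3),\qquad\sigma=\frac13\sum_{\rm cyclic}b(|\xi_1|)\,b(|\xi_2+\xi_3|)\,\Gamma(\xi_2,\xi_3).$$
Only $|\zeta|\le1/R$ contributes. Order the octaves as $l\le m\le m'$. A non-zero contribution requires $2^{m'}\ge\lambda/4$, and hence $m'\le m+3$.

Use the variables $(\xi_1,\xi_2,\zeta)$ on the scales $(2^l,2^m,1/R)$, with a smooth cut-off to $|\zeta|\le2/R$. At $\zeta=0$, $\sigma$ equals the coefficient $\sigma_0$ of (2.4).

The term of $\sigma$ containing $\Gamma(\xi_2,\xi_3)$ vanishes unless $|\xi_1|\ge\lambda/2$, which is much larger than $|\zeta|$. By (2.2) it is $\mathcal O(2^{l-m}G_l)$, and each $\zeta$-derivative gains a factor $2^{-l}$. The other two terms are $\mathcal O(G_m)$, and each $\zeta$-derivative gains $2^{-m}$. Integrating $\zeta\cdot\nabla_\zeta\sigma$ from $0$ to $\zeta$ gives
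$$\sigma-\sigma_0=\mathcal O\big((2^mR)^{-1}(G_l+G_m)\big). \tag{3.8}$$

Suppose that $\sigma=\mathcal O(B_{lm})$. By (2.1), the octaves $(l,m,m')$ contribute
$$\int\mathcal K(y_1,y_2,z)\int w(x)\,\theta_l(x+y_1+z)\,\theta_m(x+y_2+z)\,\theta_{m'}(x+z)\,dx\,dy_1\,dy_2\,dz .$$
Now $w(x)\le C(1+|y|/R)^3w(x+y)$ by (3.4), and $2^mR\ge1$. The contribution is therefore at most
$$CB_{lm}\,a_l\,(e_me_{m'})^{1/2}. \tag{3.9}$$

The part (3.8) of the coefficient is always small. By (3.3),
$$\sum_{l\le m}(2^mR)^{-1}(G_l+G_m)a_l\le CG_m\,\frac{(1+2^{m-n})^{1/2}}{2^mR}\sum_{l\le m}a_l\le C\epsilon\,G_m. \tag{3.10}$$
For $m\le n$ the last step follows directly from (3.2). For $m>n$ the coefficient of $G_m$ is at most $C2^{-5W}2^{(n-m)/2}(1+m-n)Re\le C\epsilon$.

The triads fall into three groups.

(a) Let $m>n-5W$ and $m'\le-4$. For $l\le n$, (2.5) and (3.3) give $\sigma_0=\mathcal O(2^{(l-m)/2}G_m)$, while $a_l\le2\epsilon$. For $l>n$, the triad lies where $g=k^{-\delta}$, so (2.6) applies, and $\delta a_l\le\epsilon$. Together with (3.10), this gives $\sum_lB_{lm}a_l\le C\epsilon G_m$. By (3.7) and (3.9), the group contributes at most $C\epsilon D$.

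(b) Let $m'\ge-3$. Then (2.5), (3.3) and (3.10) give $\sum_lB_{lm}a_l\le C\,Re\,G_m$. Since $e_m,e_{m'}\le Re^2$ and $\sum_{m\ge-6}G_m\le C/\delta$, the group contributes at most $C\,Re^4/\epsilon\le C2^{2W}$.

(c) Let $m\le n-5W$. Only a bounded number of pairs $(m,m')$ occur, and $B_{lm}\le CG_m\le C2^{-\delta n-5W}$. By (3.2), each of $\sum_{l\le m}a_l$, $e_m^{1/2}$ and $e_{m'}^{1/2}$ is at most $C2^{-5W}$. The group contributes at most $C2^{-\delta n-20W}$.

The condition $n\le n_*$ gives $2^{2W}\le2^{-\delta n-20W}$. For small $\epsilon$, (3.5) thus becomes
$$\frac{dQ}{dt}+\frac12D\le C\,2^{-\delta n-20W}\qquad(t\ge t_0).$$
By (3.7), $D\ge c\lambda Q$. Also $Q(t_0)\le\|v(t_0)\|_\infty^2$ for every centre. Gronwall's inequality gives
$$\Big[\sup_{x_0}Q\Big]_t\le C\lambda^{-1}2^{-\delta n-20W}. \tag{3.11}$$

*Pointwise values.* The estimate (3.6) also holds with $v(x+y)$ in place of the difference. With $x=x_0$ and (3.4), it gives $G_m\theta_m(x_0)^2\le C2^{3m}R^2Q$. For $n<m\le n+W$ one has $2^m/\lambda\le2^{6W}$ and $G_m^{-1}\le C2^{\delta n+W}$. Hence
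$$A_m^2\le C\,2^{\delta n+W}\,2^{18W}\,2^{-\delta n-20W}=C2^{-W}\le C\epsilon^3 .$$
For small $\epsilon$, this proves (3.1).

### 3.2. Upper bound for the energy spectrum

Let $n\le n_*$, assume $(H_n)$, and take $j\le n+1$. Split the sum in (2.3) at $m=n$ and $m=n+W$. In the three ranges use $(H_n)$, (3.1) and $A_m\le Re$, respectively:
$$A_j\le C2^{j-n}\Big(\epsilon^2\sum_{r\le0}2^r+\epsilon^2\sum_{r=1}^W(2+r)2^{-r}+Re^2\sum_{r>W}(2+r)2^{-r}\Big).$$
The last term in the bracket is at most $C\,Re^2\,2^{-2W/3}\le C\epsilon^2$. Thus $A_j\le C\epsilon^22^{j-n}$.

Now fix $\epsilon$ so small that $C\epsilon\le1/2$ and the requirements of §3.1 are met. Then $(H_{n+1})$ holds. By induction, $(H_{n_*})$ holds whatever the value of $L$.

For $j>n_*$ one has trivially $A_j\le Re\,2^{j-n_*}$. Since $W\le C\log Re$, also $2^{n_*}/Re\ge Re^{-C\,Re}$. In dimensional form, therefore,
$$\big[\|\theta_j\|_\infty\big]_t\le\mu\,\frac{2^js}{k_*}\quad\text{for all }j,\qquad k_*=s\,Re^{-C\,Re}. \tag{3.12}$$
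The energy in the shell $[k/2,3k/2]$ is at most $\frac12(\sum a_j)^2$, where the sum is over the boundedly many octaves that meet the shell. This proves (1.4).

The estimate (3.12) is stronger than a spectral bound, since it holds at every point of the flow. It also settles the behaviour of the inverse flux. The long-time mean flux of $\Psi_1$ into wavenumbers below $k<s$ equals $2\mu$ times the mean energy there. It is thus at most
$$C\mu^3(k/k_*)^2,$$
with no assumption on the shape of the spectrum or on $kL$. Further, a condensate with energy of order $\mu^2$ at $k=2\pi/L$ requires $Re\log Re\ge c\log(sL)$ in large domains.

### 3.3. Bounds in terms of the forcing

For every $A>0$ there is a number $\tau$, depending only on $A/\mu$, with the following property. If the flow starts from rest and
$$\int_t^{t+\tau/(\mu s)}\|f\|_\infty\,dt'\le A\quad\text{for all }t\ge0, \tag{3.13}$$
then $\|\theta\|_\infty\le3A$ for all times and all $L$. Consequently (1.4) and (1.5) hold with $Re$ replaced by $2+CA/\mu$.

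The proof uses Theorem 3.1 of Kiselev & Nazarov (2010). It concerns $\partial_t\varphi+\boldsymbol u\cdot\nabla\varphi+\Lambda\varphi=0$ on the unit torus, with $\boldsymbol u$ smooth, divergence-free and bounded in BMO. Let $\varphi(0)$ belong to their class $\mathcal U_r$ of mean-zero bumps of width $r$, which contains a fixed multiple of the periodized octave kernel at that scale. The theorem implies that
$$\|\varphi(t)\|_{L^1}\le(1+Kt/r)^{-\nu}\quad\text{while }r+Kt\le1,$$
where $K,\nu>0$ depend only on the BMO bound. The restriction on $t$ is removed by regarding the flow as periodic with a large multiple of its period and rescaling, which preserves both the equation and the BMO norm.

Suppose that $\|\theta\|_\infty\le3A$ on $[0,T]$, so that $\|\boldsymbol u\|_{\rm BMO}\le CA$. For $t\le\tau$, the maximum principle gives $\|\theta\|_\infty\le A$. For $\tau\le t\le T$, let $\vartheta$ solve the unforced linear equation with velocity $\boldsymbol u$ and $\vartheta(t-\tau)=\theta(t-\tau)$. The maximum principle and duality give, respectively,
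$$\|\theta(t)-\vartheta(t)\|_\infty\le A,\qquad\|\vartheta_j(t)\|_\infty\le C_A(2^j\tau)^{-\nu},$$
where $\nu$ may be decreased so that $\nu\le1/2$.

For $\ell>0$, write
$$\theta=e^{-\ell\Lambda}\theta+(1-e^{-\ell\Lambda})\vartheta+(1-e^{-\ell\Lambda})(\theta-\vartheta).$$
By (3.12) in setting (ii), the first term is at most $C_A\sum_j2^je^{-c\ell2^j}\le C_A/\ell$. The second is at most
$$C_A\sum_j\min(1,\ell2^j)(2^j\tau)^{-\nu}\le C_A(\ell/\tau)^\nu .$$
The third is at most $2A$, because $e^{-\ell\Lambda}$ is a contraction on $L^\infty$.

Choose $\ell$, and then $\tau$, so that each of the first two terms is at most $A/4$. Then $\|\theta\|_\infty\le5A/2$ on $[0,T]$, and the assertion follows by continuity in $T$.

With $A=\mu$, condition (3.13) admits every forcing with $\|f\|_\infty\le c\mu^2s$. With $A$ large, it admits stirring episodes of any prescribed strength, provided they are sufficiently far apart.

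## 4. Exact solutions

This section tests the bounds on a zonal flow driven by short waves. The mechanism is the familiar transfer from sheared waves to a mean flow (*cf.* Kraichnan 1976). Modulated waves are used in a related way by Buckmaster *et al.* (2019).

Let $L=2\pi/h$, where $1/h\ge2$ is an integer, and take
$$\theta=\Theta(y,t)+\Re\big(Z(y,t)e^{ix}\big),\qquad\psi=\Lambda^{-1}\Theta+\Re\big(Pe^{ix}\big).$$
Here $P=M(-i\partial_y)Z$, with $M(\eta)=(1+\eta^2)^{-1/2}$. For any $Z$, let $\Theta$ solve
$$\partial_t\Theta+\Lambda\Theta=\tfrac12\,\partial_y\Im(P\bar Z). \tag{4.1}$$
Substitution shows that (1.1) holds with $f=\Re(f_1e^{ix}+f_2e^{2ix})$, where
$$f_1=\partial_tZ+iVZ+iP\,\partial_y\Theta+(1-\partial_y^2)P,\qquad f_2=\tfrac i2(P\,\partial_yZ-Z\,\partial_yP), \tag{4.2}$$
and $V=-\partial_y\Lambda^{-1}\Theta$. This forcing contains only wavenumbers $k\ge1$.

### 4.1. Optimality of the exponent

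Take $Z=z(e^{iy}+e^{i(1+h)y})$ with a constant $z>0$. Then (4.1) has the steady solution
$$\Theta=\tfrac12z^2\big(M(1+h)-M(1)\big)\cos hy .$$
For $h\le1/z$, one has $U\asymp z$ and $\|f\|_\infty\le C(z+z^2)$, while
$$\overline\Psi_2(h)\asymp z^4h .$$
Letting $h\to0$ shows that $k$ in (1.4) cannot be replaced by any $o(k)$ function, at any Reynolds number, even for steady bounded forcing. It also shows that $k_*$ cannot exceed $Cs\,Re^{-2}$.

### 4.2. Condensation under bounded mean-square forcing

Solutions starting from rest are now constructed for which, as $h\to0$, the long-time means satisfy
$$\langle F_{-2}\rangle_t\le\langle F_{-1}\rangle_t\le\langle F_0\rangle_t\le C,\qquad\langle\overline\Psi_2(h)\rangle_t\ge c\,h^{-1}. \tag{4.3}$$

Fix a non-zero $\beta_0\in C_c^\infty(0,1)$ with $0\le\beta_0\le1/2$. Divide time into cycles of length $h^{-3}$. Put $\beta(t)=\beta_0(t-\lfloor t\rfloor)$ during the first $1/h$ time units of each cycle, and $\beta=0$ otherwise. Let $a$ solve $\dot a+ha=h\beta^2$ with $a(0)=0$, so that $0\le a\le1/4$.

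With $Y=hy$, define
$$\Phi=Y-\sin Y\int_{\lfloor t\rfloor}^ta\,dt',\qquad\gamma=2\beta\Big(\frac{2-\cos Y}{|M'(\Phi_Y)|}\Big)^{1/2},\qquad Z=h^{-1}\gamma\,e^{i\Phi/h}.$$
Since $3/4\le\Phi_Y\le5/4$, the derivative $M'(\Phi_Y)$ is negative and bounded away from zero. The function $Z$ is smooth because $\beta$ vanishes near integer times.

The operator $M(-i\partial_y)$ is convolution with the integrable, exponentially decaying kernel $K_0(|r|)/\pi$. Hence $P=h^{-1}\tilde\gamma\,e^{i\Phi/h}$, where
$$\tilde\gamma=\frac1\pi\int K_0(|r|)\,\gamma(Y-hr)\,e^{i(\Phi(Y-hr)-\Phi(Y))/h}\,dr=M\gamma-ih\big(M'\gamma_Y+\tfrac12M''\Phi_{YY}\gamma\big)+O(h^2).$$
Here $M$ and its derivatives are evaluated at $\Phi_Y$. The expansion is Taylor's formula in $h$. Its remainder is $O(h^2)$ together with all its $Y$-derivatives, uniformly in time, because the derivatives of the factor multiplying $K_0$ grow only polynomially in $r$.

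The right-hand side of (4.1) is therefore
$$-\tfrac14(M'\gamma^2)_{YY}+O(h)=\beta^2\cos Y+O(h).$$
The error has zero mean, and each of its Fourier modes is damped at a rate of at least $h$. Starting from rest, it follows that
$$\Theta=h^{-1}a\cos Y+O(1),\qquad V=h^{-1}a\sin Y+O(1),$$
with errors uniform in time in every Sobolev norm in $Y$.

Since $\partial_t\Phi=-a\sin Y$, the terms of order $h^{-2}$ in $\partial_tZ+iVZ$ cancel. The remaining terms of $f_1$ are $O(h^{-1})$. So is
$$f_2=\tfrac i2h^{-1}e^{2i\Phi/h}(\tilde\gamma\gamma_Y-\gamma\tilde\gamma_Y).$$
The forcing acts for a fraction $h^2$ of each cycle and vanishes otherwise. Thus $\langle F_0\rangle_t\le C$.

For a time $1/h$ after each active phase, $a\ge e^{-2}\int\beta_0^2\,dt$. For small $h$, the gravest mode therefore has energy at least $ch^{-2}$ for a fraction $h^2$ of each cycle. This proves (4.3).

The bound (1.2) is thus attained, up to a constant, at arbitrarily small $k/s$. No $o(k^{-1})$ bound uniform in $L$ can follow from the time means of $F_{-2}$, $F_{-1}$ and $F_0$. These flows have $U\asymp1/h$, in agreement with (1.4).

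## 5. Conclusion and discussion

The large-scale energy spectrum of Ekman-damped SQG flow has been bounded by a multiple of $k$ whose coefficient depends only on $\mu$, $s$ and the peak velocity. The bound holds at all Reynolds numbers, and its exponent is optimal. In any family of flows with bounded velocity, the inverse transfer is therefore arrested at a scale that does not grow with the domain. The exact solutions show that some control beyond the mean-square forcing is necessary for this conclusion.

The dependence on $Re$ leaves room for slow growth of the peak velocity. If $Re\le(\log sL)^\alpha$ with $\alpha<1$, the coefficient in (1.4) grows more slowly than every power of $L$. The form of $k_*$ also agrees with phenomenology. A $k^{-1}$ range dissipates the same amount of $\Psi_1$ in each octave (Tran 2006), which suggests that the cascade lasts for a number of octaves proportional to $Re$. The rigorous upper estimate is of order $Re\log Re$.

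Two questions remain open. First, the optimal $k_*$ has been located only between $s\,Re^{-C\,Re}$ and $Cs\,Re^{-2}$. Second, $U$ has been bounded independently of $L$ only under (3.13). For strong sustained forcing, (1.4) is a relation between the spectrum and the peak velocity, and whether that velocity stays bounded as $L\to\infty$ has not been decided here.
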